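\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,theorem}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theorembodyfont{\rmfamily}
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{{\cal S}^{m-1}}
\newcommand{\ii}{\mathrm i}
\newcommand{\Dq}{(-\Delta)^{1/4}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\fin}{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf An Elementary Bubble Analysis for $1/2$-harmonic Maps into Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Da Lio's compactness and quantization theorem for sequences of $1/2$-harmonic maps $u_k\colon\R\to\Sp$ of bounded energy. A comparison of Fourier coefficients expresses the derivative of a weak solution $u$ through its harmonic extension. It follows that $|(-\Delta)^{1/2}u|-|u'|$ is, at almost every point, the integral of a sum of squares. This difference must vanish, and so $u$ is a finite Blaschke product with values in a great circle. The decomposition into bubbles then follows from the Leibniz rule and dominated convergence. No regularity theorem, commutator or Wente estimate, Lorentz space or result on minimal surfaces is used.
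\end{abstract}
{\small {\bf Key words.} Fractional harmonic maps, energy quantization, Blaschke products.}\par
{\small {\bf MSC 2020.} 58E20, 35R11, 35B44, 30J10.}

\tableofcontents

\section{Introduction}

Da Lio and Rivi\`ere \cite{DLR} initiated the study of the sphere-valued critical points of
\begin{equation}\label{L}
L(u)=\int_\R|\Dq u|^2dx=\frac1{2\pi}\iint_{\R\times\R}\frac{|u(x)-u(y)|^2}{|x-y|^2}\,dx\,dy\,.
\end{equation}
Throughout, $m\ge2$, $\Sp$ is the unit sphere of $\R^m$, and $\dot H^{1/2}(\R,\Sp)$ is the set of measurable maps $u\colon\R\to\Sp$ with $L(u)<\infty$.

\begin{Definition}\label{def}
We call $u\in\dot H^{1/2}(\R,\Sp)$ a (weak) $1/2$-harmonic map when
$$
\frac d{dt}\Big|_{t=0}L\Big(\frac{u+t\phi}{|u+t\phi|}\Big)=0
\qquad\mbox{for all }\phi\in\dot H^{1/2}\cap L^\infty(\R,\R^m)\,.
$$
\end{Definition}
The corresponding Euler--Lagrange equation is
\begin{equation}\label{EL}
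(-\Delta)^{1/2}u\wedge u=0\quad\mbox{in }{\cal D}'(\R)\,.
\end{equation}
Since $L$ is invariant under dilations, a sequence of solutions with bounded energy may concentrate. The main theorem of \cite{DL} describes how this happens, and our purpose is to prove it by elementary means.

\begin{Theorem}\label{main}
Let $u_k\in\dot H^{1/2}(\R,\Sp)$ be $1/2$-harmonic maps with $\sup_kL(u_k)<\infty$. The following statements hold along a subsequence.
\begin{enumerate}
\item There are a $1/2$-harmonic map $u_\infty\in\dot H^{1/2}(\R,\Sp)$, which thus solves \eqref{EL}, and a finite, possibly empty, set $\Sigma=\{a_1,\dots,a_\ell\}\subset\R$ such that
\begin{equation}\label{conv}
u_k\to u_\infty\quad\mbox{in }\dot W^{1/2,p}_{loc}(\R\setminus\Sigma)\mbox{ for every }p\ge1\,.
\end{equation}
In fact $u_k\to u_\infty$ in $C^\infty_{loc}(\R\setminus\Sigma)$, and $\Dq u_k\to\Dq u_\infty$ locally uniformly in $\R\setminus\Sigma$.
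\item For $1\le i\le\ell$ there are finitely many non-constant $1/2$-harmonic maps $\tilde u^{i,j}_\infty$, $1\le j\le N_i$, points $x^{i,j}_k\to a_i$ and radii $r^{i,j}_k\to0$ such that
\begin{equation}\label{quant}
\Dq\Big(u_k-u_\infty-\sum_{i,j}\tilde u^{i,j}_\infty\Big(\frac{\cdot-x^{i,j}_k}{r^{i,j}_k}\Big)\Big)\to0\quad\mbox{in }L^2_{loc}(\R)\,.
\end{equation}
Moreover, as Radon measures,
\begin{equation}\label{meas}
|\Dq u_k|^2dx\rightharpoonup|\Dq u_\infty|^2dx+\sum_{i=1}^\ell\lambda_i\delta_{a_i}\,,
\end{equation}
where $\lambda_i=\sum_jL(\tilde u^{i,j}_\infty)$ is a positive integer multiple of $2\pi$.
\end{enumerate}
\end{Theorem}

The maps $\tilde u^{i,j}_\infty$ are the {\em bubbles}. Their rescaling is left implicit in the 2012 statement of \cite{DL}, and we have written it out as in \cite{DLLR}. It is needed already for $u_k(x)=(kx-\ii)/(kx+\ii)$, whose whole energy concentrates at the origin.

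Let us recall the earlier proofs. The one in \cite{DL} combines $\varepsilon$-regularity, removal of point singularities, a decomposition into bubble domains and neck-regions, and the duality of $L^{2,1}$ and $L^{2,\infty}$. The $L^{2,1}$ bound comes from Hardy space estimates for three-term commutators. Laurain and Petrides \cite{LP} work with the harmonic extension. They replace the commutators by Scheven's reflection \cite{Sch} and Wente's inequality, and keep the $\varepsilon$-regularity, the extraction of a bubble tree and the analysis of the necks. They also note that $\lambda_i\in2\pi\mathbb N$ for every $m$. General targets are treated in \cite{DLLR,JLZ} with the help of Pohozaev identities. Our argument is specific to the setting of Theorem \ref{main} and does not cover the more general domains and targets of \cite{LP,DLLR,JLZ}.

We proceed by first finding all the weak solutions. For $z$ in the open upper half-plane $\C_+$ set
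$$
M_z(x)=\frac{x-z}{x-\bar z}\,.
$$

\begin{Theorem}\label{class}
The $1/2$-harmonic maps in $\dot H^{1/2}(\R,\Sp)$ are exactly the maps $u=AB$, where $A\colon\C\to\R^m$ is an $\R$-linear isometry and $B=M_{z_1}\cdots M_{z_d}$ with $d\ge0$ and $z_1,\dots,z_d\in\C_+$. For such a map $L(u)=2\pi d$.
\end{Theorem}

This statement is known: see \cite{MS,BMRS} for $m=2$, \cite{DL,LS} for $m=3$, and \cite{MP} for all $m$. Quoting it would only move the difficulty elsewhere. Its usual proof starts from the smoothness of weak solutions \cite{DLR,Sch}, obtains conformality from the Hopf differential, and then applies the theorem of Nitsche \cite{Ni} and Fraser--Schoen \cite{FS} on free boundary minimal disks. We replace these three steps by one formula.

To state it, we identify $\R\cup\{\infty\}$ with the boundary $\T$ of the unit disk $D$ through the Cayley transform. On $\T$ we write $\zeta=e^{\ii\theta}$ and $u'=\partial_\theta u$, and $\Lambda$ is the half-Laplacian, $\Lambda\zeta^n=|n|\zeta^n$. The Poisson kernel is $P(z,\zeta)=\frac1{2\pi}\frac{1-|z|^2}{|\zeta-z|^2}$, where $z=x+\ii y\in D$.

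\begin{Theorem}\label{repr}
Let $u\colon\T\to\Sp$ be a weak $1/2$-harmonic map and let $U$ be its harmonic extension to $D$. Then $\Lambda u$ and $u'$ belong to $L^1(\T)$, and for a.e.\ $\zeta\in\T$
\begin{align}
\Lambda u(\zeta)&=\mu(\zeta)u(\zeta)\,,\qquad\mu(\zeta):=\int_DP(z,\zeta)|\nabla U|^2dx\,dy\,,\label{normal}\\
u'(\zeta)&=2\int_DP(z,\zeta)\big[(u(\zeta)\cdot U_x)\,U_y-(u(\zeta)\cdot U_y)\,U_x\big]dx\,dy\,.\label{tangent}
\end{align}
\end{Theorem}

The rest of the proof has three steps.

1. By \eqref{normal} and \eqref{tangent}, $\mu-|u'|$ is the integral of a sum of squares. If it vanishes at a single point, then $U$ is a holomorphic map into a plane.

2. The nonnegative function $\mu^2-|u'|^2$ is the boundary value of a holomorphic function of Hardy class ${\cal H}^{1/2}$ which vanishes at the origin. Hence it is zero, and Theorem \ref{class} follows.

3. The derivative of a Blaschke product is a sum with one term for each zero. Grouping the zeros which stay at bounded hyperbolic distance gives the bubbles, up to an error whose derivative tends to zero in $L^1(\R)$.

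Several ideas are borrowed. Using the equation together with the constraint $|u|=1$, in order to control the tangential and the normal part separately, is the starting point of \cite{DLR}. The sum of squares is the classical one comparing energy and area, used for circle-valued maps in \cite{MiP}. Step 2 rests on a lemma of Neuwirth and Newman \cite{NN}, whose short proof we reproduce. M\"obius factors appear as bubbles of circle-valued maps in \cite{BMRS,Mi}, rescaling limits of Blaschke products are familiar in complex dynamics (see for instance \cite{Luo}), and the orthogonality of distinct bubbles is a standard argument (see \cite{BC}). To our knowledge, what is new is formula \eqref{tangent} for weak solutions and the resulting proof of Theorem \ref{class} without regularity theory.

Section \ref{s:rig} contains the proofs of Theorems \ref{repr} and \ref{class}. The two parts of Theorem \ref{main} are proved in Sections \ref{s:comp} and \ref{s:bub}. The lemma of Neuwirth and Newman is in the Appendix.

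\section{Representation formula and rigidity}\label{s:rig}

We begin by writing the equation on the circle. The Cayley transform $\kappa=M_\ii$ satisfies $|\kappa(x)-\kappa(y)|^2=|\kappa'(x)||\kappa'(y)||x-y|^2$, so the double integral in \eqref{L} keeps its form on $\T$. Thus
$$
L(u)=2\pi\sum_{n\in\mathbb Z}|n||c_n|^2\qquad\mbox{if }u=\sum_{n\in\mathbb Z}c_n\zeta^n\mbox{ on }\T\,,
$$
and $\dot H^{1/2}\cap L^\infty(\R)$ becomes the Banach algebra $X=H^{1/2}\cap L^\infty(\T)$. The pairing $\langle f,g\rangle$, which extends $\int_\T f\cdot g\,d\theta$, and the dot product of $\C^m$ are both taken {\em bilinear}.

If $|u|=1$, the binomial series gives $\frac{u+t\phi}{|u+t\phi|}=u+t(\phi-(u\cdot\phi)u)+O(t^2)$ in $X^m$. Hence $u$ is $1/2$-harmonic if and only if
\begin{equation}\label{weak}
\langle\Lambda u,\phi\rangle=0\quad\mbox{for all $\phi\in X^m$ with $u\cdot\phi=0$ a.e.}
\end{equation}

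For $v\in X$ and $g\in H^{-1/2}(\T)$, the product $vg$ is defined by $\langle vg,\varphi\rangle=\langle g,v\varphi\rangle$, $\varphi\in X$. If $\varphi_j$ is bounded in $X$ and $\varphi_j\to\varphi$ a.e., then $v\varphi_j$ is bounded in $H^{1/2}$ and tends to $v\varphi$ in $L^2$, so that
\begin{equation}\label{approx}
\langle vg,\varphi_j\rangle\to\langle vg,\varphi\rangle\,.
\end{equation}
This applies to the Fej\'er means of $\varphi$. Therefore a linear identity between such products and $L^1$ functions holds on all of $X$ as soon as it holds on trigonometric polynomials.

A $1/2$-harmonic map $u=(u^1,\dots,u^m)$ satisfies
\begin{equation}\label{two}
u^a\Lambda u^b-u^b\Lambda u^a=0\quad(1\le a,b\le m)\,,\qquad u\cdot u'=0\,.
\end{equation}
The first identity is \eqref{weak} with $\phi=\varphi\,(u^ae_b-u^be_a)$; restricted to $\varphi\in C_c^\infty(\R)$, it is equation \eqref{EL}. For the second, fix a smooth $\varphi$. The formula $2\langle v',v\varphi\rangle=-\int_\T v^2\varphi'd\theta$ extends by density from smooth $v$ to $v\in H^{1/2}$. Summing it over $v=u^a$ gives $2\langle u\cdot u',\varphi\rangle=-\int_\T\varphi'd\theta=0$.

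\medskip
\noindent{\bf Proof of Theorem \ref{repr}.}
Write $u=\sum c_n\zeta^n$, with $c_{-n}=\overline{c_n}\in\C^m$, and set
$$
g=\Lambda u-\ii u'=2\sum_{j\ge1}jc_j\zeta^j\,,\qquad F=U_x-\ii U_y=2\sum_{j\ge1}jc_jz^{j-1}\,.
$$
Then $g\in H^{-1/2}(\T)$ and $F\in L^2(D)$. Since $\int_\T P(z,\zeta)d\theta=1$, Fubini's theorem shows that the functions
$$
S^{ab}(\zeta)=\int_DP(z,\zeta)\,\overline{F^a}F^b\,dx\,dy
$$
belong to $L^1(\T)$. They form a Hermitian matrix with trace $\mu$.

{\bf Step 1.} For $n\ge0$ we have $\int_\T P(z,\zeta)\zeta^nd\theta=z^n$. The monomials $z^{j-1}$ are orthogonal in $L^2(D)$ with squared norm $\pi/j$. Hence
$$
\langle S^{ab},\zeta^n\rangle=\int_Dz^n\,\overline{F^a}F^b\,dx\,dy
=4\pi\sum_{j\ge1}j\,\overline{c^a_{j+n}}\,c^b_j=\langle g^b,u^a\zeta^n\rangle\,.
$$
So the distribution $T^{ab}=u^ag^b-S^{ab}$ annihilates $\zeta^n$ for all $n\ge0$.

{\bf Step 2.} By \eqref{two}, $\sum_aT^{aa}$ is real and $T^{ab}-T^{ba}$ is purely imaginary. Taking complex conjugates, we see that they annihilate $\zeta^{-n}$ as well. They therefore vanish, and the identities
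$$
\sum_au^ag^a=\mu\,,\qquad u^ag^b-u^bg^a=2\ii\im S^{ab}
$$
hold on $X$. Let $\psi$ be smooth. Test the first identity with $u^b\psi$, test the second with $u^a\psi$ and sum over $a$, and add the results. As $|u|=1$, the left-hand sides add up to $\langle g^b,\psi\rangle$. Thus
$$
g^b=\mu u^b+2\ii\sum_au^a\im S^{ab}\in L^1(\T)\,.
$$
The real part of this equality is \eqref{normal}. Its imaginary part is \eqref{tangent}, because $\im(\overline{F^a}F^b)=U^a_yU^b_x-U^a_xU^b_y$.\fin

\noindent{\bf Proof of Theorem \ref{class}.}
Let $u$ be $1/2$-harmonic. By Theorem \ref{repr} it is absolutely continuous on $\T$, and so $U$ is continuous on $\overline D$.

{\bf Step 1: $|u'|\le\mu$.} Let $\zeta$ be a point where $\mu(\zeta)<\infty$ and \eqref{tangent} holds. There $u(\zeta)\cdot u'(\zeta)=0$, so we may choose orthonormal coordinates in $\R^m$, depending on $\zeta$, in which $u(\zeta)=e_1$ and $u'(\zeta)=|u'(\zeta)|e_2$. The second component of \eqref{tangent} reads
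$$
|u'(\zeta)|=2\int_DP(z,\zeta)\,(U^1_xU^2_y-U^1_yU^2_x)\,dx\,dy\,.
$$
Consequently $\mu(\zeta)-|u'(\zeta)|$ equals
\begin{equation}\label{squares}
\int_DP(z,\zeta)\Big[(U^1_x-U^2_y)^2+(U^1_y+U^2_x)^2+\sum_{a\ge3}|\nabla U^a|^2\Big]dx\,dy\ \ge0\,.
\end{equation}

{\bf Step 2: $|u'|=\mu$.} The holomorphic map $G(z)=zF(z)$ is the Poisson integral of $g=\mu u-\ii u'\in L^1(\T)$. Let $Q=G\cdot G$. Since $|Q|^{1/2}\le|G|$, we have
$$
\sup_{r<1}\int_\T|Q(r\zeta)|^{1/2}d\theta\le\|g\|_{L^1}\,.
$$
The radial limit of $Q$ is a.e.\ equal to $g\cdot g=\mu^2-|u'|^2$, which is nonnegative by Step 1. By Lemma \ref{NN}, $Q$ is constant. As $Q(0)=0$, we get $\mu=|u'|$ a.e.

{\bf Step 3: conclusion.} Fix one point $\zeta$ as in Step 1 at which $\mu(\zeta)=|u'(\zeta)|$. Since $P>0$, the bracket in \eqref{squares} vanishes throughout $D$. For $a\ge3$ the function $U^a$ is thus constant, equal to $u^a(\zeta)=0$. The function $B=U^1+\ii U^2$ is holomorphic in $D$, continuous on $\overline D$, and of modulus one on $\T$. In particular it has finitely many zeros. Divide $B$ by the factors $(z-w)/(1-\bar wz)$, where $w$ runs over these zeros with multiplicity. The maximum principle, applied to the quotient and to its reciprocal, shows that the quotient is a constant of modulus one. On the real line each factor becomes some $M_{z_n}$ times a constant of modulus one. Absorbing the constants into $A$, we obtain the stated form of $u$.

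{\bf Step 4: converse and energy.} Let $R$ be a rational function with no pole in $\C_+\cup\R\cup\{\infty\}$. Viewed on $\T$, it is smooth and has no negative frequencies. Hence $\Lambda R=-\ii\partial_\theta R$ and, changing variables,
\begin{equation}\label{area}
L(R)=-\ii\int_\T\overline R\,\partial_\theta R\,d\theta=-\ii\int_\R\overline R\,\partial_xR\,dx\,.
\end{equation}
From now on a prime denotes the derivative on $\R$. For $B=M_{z_1}\cdots M_{z_d}$ the Leibniz rule gives
\begin{equation}\label{leib}
B'=\ii B\sum_{n=1}^d\sigma_{z_n}\,,\qquad\sigma_z(x):=\frac{2\im z}{|x-z|^2}\,,\qquad\int_\R\sigma_z\,dx=2\pi\,.
\end{equation}
Thus $\Lambda B$ is at each point a real multiple of $B$, and $AB$ satisfies \eqref{weak}. Finally \eqref{area} and \eqref{leib} yield $L(AB)=L(B)=2\pi d$.\fin

\begin{Remark}
One may take \eqref{EL} in place of Definition \ref{def}. Indeed, let $\chi\in C^\infty_c(\R)$ with $\chi(0)=1$. The functions $\chi(\cdot/j)$ all have the same norm in $X$ and tend to $1$ a.e. By \eqref{approx}, equation \eqref{EL} then implies the first identity in \eqref{two} for all test functions which are smooth on $\T$. This identity is all we used in order to find $u$.
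\end{Remark}

\section{Compactness}\label{s:comp}

The first part of Theorem \ref{main} follows from Theorem \ref{class} and two simple lemmas.

\begin{Lemma}[Limits of Blaschke products]\label{limit}
Let $B_k=\prod_{n=1}^dM_{w_{n,k}}$ with $w_{n,k}\in\C_+$. Along a subsequence, $w_{n,k}\to w_n\in\C_+\cup\R\cup\{\infty\}$ for each $n$, and
$$
B_k\to\beta=c\prod_{n\in J}M_{w_n}\quad\mbox{in }C^\infty_{loc}(\R\setminus\{w_1,\dots,w_d\})\,,
$$
where $J=\{n:w_n\in\C_+\}$ and $c$ is a constant of modulus one.
\end{Lemma}
{\bf Proof of Lemma \ref{limit}.} Choose the subsequence so that the points $w_{n,k}$ and the ratios $w_{n,k}/\overline{w_{n,k}}$ converge in the Riemann sphere. The factors with $n\in J$ tend to $M_{w_n}$. The formulas
$$
M_w(x)=1-\frac{2\ii\im w}{x-\bar w}=\frac w{\bar w}\cdot\frac{1-x/w}{1-x/\bar w}
$$
show that a factor with $w_n\in\R$ tends to $1$ away from $w_n$, and that a factor with $w_n=\infty$ tends to a constant of modulus one. In each case the convergence is locally uniform together with all derivatives.\fin

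\begin{Lemma}\label{local}
Let $\Sigma\subset\R$ be finite. Let $v_k$ be maps with rational components, uniformly bounded on $\R$, such that $v_k\to0$ in $C^1_{loc}(\R\setminus\Sigma)$. Then $\Dq v_k\to0$ locally uniformly in $\R\setminus\Sigma$.
\end{Lemma}
{\bf Proof of Lemma \ref{local}.} Let $x_k\to x\in\R\setminus\Sigma$. With a universal constant $c_0$,
$$
\Dq v_k(x_k)=c_0\int_\R\frac{v_k(x_k)-v_k(x_k+t)}{|t|^{3/2}}\,dt\,.
$$
For large $k$ the integrand is bounded by $C\min(1,|t|)|t|^{-3/2}$, and it tends to zero whenever $x+t\notin\Sigma$. By dominated convergence the integral tends to zero.\fin

\noindent{\bf Proof of the first part of Theorem \ref{main}.}
By Theorem \ref{class}, $u_k=A_kB_k$, where $B_k$ has $L(u_k)/2\pi$ factors. Along a subsequence this number is a constant $d$, and $A_k$ tends to a linear isometry $A$. Write $B_k=\prod_{n=1}^dM_{z_{n,k}}$ and apply Lemma \ref{limit}. Let $\beta^0$ be the limit of $B_k$, and let $\Sigma=\{a_1,\dots,a_\ell\}$ be the set of those limits of the $z_{n,k}$ which lie in $\R$.

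The map $u_\infty=A\beta^0$ is $1/2$-harmonic by Theorem \ref{class}, and $u_k\to u_\infty$ in $C^\infty_{loc}(\R\setminus\Sigma)$. By Lemma \ref{local}, $\Dq(u_k-u_\infty)\to0$ locally uniformly in $\R\setminus\Sigma$. This gives \eqref{conv}, whether $\dot W^{1/2,p}_{loc}$ is defined by the local $L^p$ norms of $\Dq u$ or by the local Gagliardo seminorms.\fin

\section{Bubbles and quantization}\label{s:bub}

We keep the subsequence and the notation of the last proof, and we construct the bubbles by rescaling around each zero. Add the reference point $z_{0,k}=\ii$. For $0\le\alpha\le d$ write
$$
z_{\alpha,k}=x^\alpha_k+\ii r^\alpha_k\,,\qquad\tau^\alpha_k(z)=\frac{z-x^\alpha_k}{r^\alpha_k}\,,\qquad w^\alpha_{n,k}=\tau^\alpha_k(z_{n,k})\,.
$$
In particular $\tau^0_k$ is the identity. By Lemma \ref{limit}, along a further subsequence we have, for every $\alpha$,
\begin{equation}\label{frames}
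B^\alpha_k:=B_k\circ(\tau^\alpha_k)^{-1}=\prod_{n=1}^dM_{w^\alpha_{n,k}}\ \longrightarrow\ \beta^\alpha=c_\alpha\prod_{n\in J_\alpha}M_{w^\alpha_n}\quad\mbox{a.e.\ in }\R\,.
\end{equation}
Here $J_\alpha$ is the set of $n\in\{1,\dots,d\}$ for which $w^\alpha_n=\lim_kw^\alpha_{n,k}$ lies in $\C_+$. Each map $\omega^\alpha=A\beta^\alpha$ is $1/2$-harmonic by Theorem \ref{class}, and $\omega^0=u_\infty$.

The map $\tau^\alpha_k$ is an isometry of the hyperbolic plane $\C_+$ which sends $z_{\alpha,k}$ to $\ii$. So the hyperbolic distance from $z_{\alpha,k}$ to $z_{n,k}$ stays bounded if $n\in J_\alpha$, and tends to infinity otherwise. Staying at bounded distance is an equivalence relation on the indices $0,\dots,d$. Let $I$ be a set of representatives with $0\in I$. Then $\{1,\dots,d\}$ is the disjoint union of the sets $J_\alpha$, $\alpha\in I$.

The next statement takes the place of the analysis of the neck-regions.

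\begin{Proposition}\label{global}
The remainder $\rho_k=u_k-\sum_{\alpha\in I}\omega^\alpha\circ\tau^\alpha_k$ satisfies
$$
\|\rho_k'\|_{L^1(\R)}+\|\Dq\rho_k\|_{L^2(\R)}\to0\,.
$$
\end{Proposition}
{\bf Proof of Proposition \ref{global}.}
Let $R_k=B_k-\sum_{\alpha\in I}\beta^\alpha\circ\tau^\alpha_k$. We differentiate by means of \eqref{leib} and substitute $y=\tau^\alpha_k(x)$ in the terms with $n\in J_\alpha$. This gives
$$
\|R_k'\|_{L^1}\le\sum_{\alpha\in I}\sum_{n\in J_\alpha}\int_\R\big|B^\alpha_k\,\sigma_{w^\alpha_{n,k}}-\beta^\alpha\,\sigma_{w^\alpha_n}\big|\,dy\,.
$$
For $n\in J_\alpha$ the points $w^\alpha_{n,k}$ converge in $\C_+$. Hence each integrand is at most $C/(1+y^2)$, and it tends to zero a.e.\ by \eqref{frames}. Therefore $\|R_k'\|_{L^1}\to0$. Formula \eqref{area}, applied to $R_k-R_k(0)$, now yields
$$
L(R_k)\le\|R_k-R_k(0)\|_{L^\infty}\|R_k'\|_{L^1}\le\|R_k'\|_{L^1}^2\to0\,.
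$$
It remains to note that $\rho_k=AR_k+(A_k-A)B_k$, where $A_k\to A$ and $\|B_k'\|_{L^1}=L(B_k)=2\pi d$.\fin

\noindent{\bf Proof of the second part of Theorem \ref{main}.}
Let $\alpha\in I\setminus\{0\}$. Since $\alpha\in J_\alpha$, the map $\omega^\alpha$ is non-constant, with energy $2\pi\,\#J_\alpha$. Since $\alpha\notin J_0$, the sequence $z_{\alpha,k}$ tends to a point of $\Sigma\cup\{\infty\}$. The sequences $z_{n,k}$ with $n\in J_\alpha$ stay at bounded hyperbolic distance from it, so they have the same limit. Consequently each $a_i$ is the limit of $z_{\alpha,k}$ for at least one $\alpha\in I$. We relabel the triples $(\omega^\alpha,x^\alpha_k,r^\alpha_k)$ with $\alpha\in I$ and $z_{\alpha,k}\to a_i$ as $(\tilde u^{i,j}_\infty,x^{i,j}_k,r^{i,j}_k)$, $1\le j\le N_i$. Then $x^{i,j}_k\to a_i$ and $r^{i,j}_k\to0$.

{\bf Step 1: proof of \eqref{quant}.} For $\alpha\in I$ put
$$
h^\alpha=\Dq\omega^\alpha\in L^2(\R)\,,\qquad h^\alpha_k=\Dq(\omega^\alpha\circ\tau^\alpha_k)=(r^\alpha_k)^{-1/2}\,h^\alpha\circ\tau^\alpha_k\,.
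$$
If $z_{\alpha,k}\to\infty$, then by \eqref{leib}
$$
|(\omega^\alpha\circ\tau^\alpha_k)'(x)|\le\frac{Cr^\alpha_k}{|x-z_{\alpha,k}|^2}\le\frac C{|x-z_{\alpha,k}|}\to0
$$
locally uniformly in $\R$. Lemma \ref{local}, applied to $\omega^\alpha\circ\tau^\alpha_k$ minus its value at $0$ and with no exceptional points, shows that $h^\alpha_k\to0$ in $L^2_{loc}(\R)$. Dropping these terms from Proposition \ref{global} gives \eqref{quant}.

{\bf Step 2: proof of \eqref{meas}.} Let $\alpha,\gamma\in I$ be distinct, and write $\tau^\alpha_k(z_{\gamma,k})=\xi_k+\ii s_k$. This sequence eventually leaves every compact subset of $\C_+$. We claim that
$$
\int_\R|h^\alpha_k||h^\gamma_k|\,dx=s_k^{-1/2}\int_\R|h^\alpha(y)|\,\Big|h^\gamma\Big(\frac{y-\xi_k}{s_k}\Big)\Big|\,dy\to0\,.
$$
By the Cauchy--Schwarz inequality and density, it suffices to check this when $h^\alpha$ and $h^\gamma$ are replaced by bounded functions with compact support. In that case the expression is at most $C\min(s_k^{1/2},s_k^{-1/2})$, and it vanishes when $|\xi_k|>C(1+s_k)$. The claim follows.

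Together with Proposition \ref{global}, the claim gives
$$
|\Dq u_k|^2-\sum_{\alpha\in I}|h^\alpha_k|^2\to0\quad\mbox{in }L^1(\R)\,.
$$
Here $h^0_k=\Dq u_\infty$. If $z_{\alpha,k}\to\infty$, the measure $|h^\alpha_k|^2dx$ tends to zero by Step 1. If $z_{\alpha,k}\to a_i$, then for every $\varphi\in C_c(\R)$
$$
\int_\R\varphi\,|h^\alpha_k|^2dx=\int_\R\varphi(x^\alpha_k+r^\alpha_ky)\,|h^\alpha(y)|^2dy\to\varphi(a_i)\,L(\omega^\alpha)\,.
$$
This proves \eqref{meas} with the stated value of $\lambda_i$.\fin

\appendix
\section{Positive functions in the Hardy class ${\cal H}^{1/2}$}

For $p>0$, the Hardy class ${\cal H}^p$ consists of the holomorphic functions $f$ on $D$ with $\sup_{r<1}\int_\T|f(r\zeta)|^pd\theta<\infty$. We recall the following textbook facts, for which see \cite[Chapters 1--3]{Du}.
\begin{itemize}
\item[(a)] The Poisson integral of $g\in L^1(\T)$ has radial limit $g$ a.e., and every function in ${\cal H}^p$ has radial limits a.e.
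\item[(b)] A function in ${\cal H}^1$ is the Poisson integral of its radial limit. In particular this limit has no negative frequencies.
\item[(c)] (F.~Riesz) Every $f\in{\cal H}^p$, $f\not\equiv0$, can be written as $\Theta f_0$, where $f_0\in{\cal H}^p$ has no zeros and $\Theta$ is bounded and holomorphic with $|\Theta|=1$ a.e.\ on $\T$.
\end{itemize}

\begin{Lemma}[Neuwirth and Newman \cite{NN}]\label{NN}
A function $Q\in{\cal H}^{1/2}$ whose radial limit is a.e.\ real and nonnegative is constant.
\end{Lemma}
{\bf Proof of Lemma \ref{NN}.} We may assume $Q\not\equiv0$. By (c), $Q=\Theta h^2$ with $h\in{\cal H}^1$. On $\T$ the relation $Q=|Q|$ reads $\Theta h^2=h\bar h$, so $\Theta h=\bar h$ a.e. By (b), applied to $h$ and to $\Theta h$, neither $h$ nor $\bar h$ has negative frequencies. Hence $h$ and $\Theta h$ are constant on $\T$, and by (b) also in $D$. So is their product $Q$.\fin

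\end{document}
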